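\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\dv}{\operatorname{div}_h}
\newcommand{\sC}{\mathsf C}
\newcommand{\kN}{\mathcal N}
\newcommand{\kV}{\mathcal V}
\newcommand{\jF}{\langle F\rangle}
\allowdisplaybreaks

\begin{document}

\title{Convergence of asynchronous variational integrators of elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asynchronous variational integrators are shown to converge when the mesh and the time steps are refined together, with error $O(h+\max_K\tau_K^2/h_K^3)$ for elements of size $h_K$ and time step $\tau_K$. The restriction $\tau_K=o(h_K^{3/2})$ is sharp. At a fixed Courant number, however small, these integrators can converge to a wave equation with the wrong speed, or can blow up.
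\end{abstract}

\section{Introduction}

The displacement $u$ of a hyperelastic body, of unit density and stored energy~$W$, satisfies
\[
  u_{tt}=\operatorname{div}DW(\nabla u).
\]
After discretization by finite elements, an explicit integrator with a single time step has to move at the pace of the smallest element.

The \emph{asynchronous variational integrators} (AVIs) of Lew, Marsden, Ortiz and West~\cite{LMOW1,LMOW2} avoid this by discretizing the action
\[
  \int_0^T\!\!\int_\Omega\Bigl(\tfrac12|u_t|^2-W(\nabla u)\Bigr)\,dx\,dt
\]
one element at a time. Each element $K$ has its own steps, of length at most $\tau_K$, which need have no relation to those of its neighbors. The methods are explicit, multisymplectic and momentum conserving, and have been applied to contact~\cite{HVSTG}, electromagnetism~\cite{STDM} and fracture~\cite{PCPWOL}. The customary step is a fixed fraction of the Courant limit of the element. At unit wave speed this is $\tau_K=\nu h_K$, where $h_K$ is the diameter of $K$ and $\nu$ is the \emph{Courant number}.

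The existing convergence theory holds the mesh fixed. In that setting Lew et al.~\cite{LMOW2} prove convergence as the steps tend to zero, for potentials with bounded second derivative. Focardi and Mariano~\cite{FM1,FM2} treat linear materials, and take the spatial limit afterwards. Fong, Darve and Lew~\cite{FDL} study an oscillator integrated with two steps, and find many weak resonances, related to those of~\cite{BS,Skeel}. For Maxwell's equations, the analysis of accuracy and stability is left open in~\cite{STDM}. Mesh independent estimates are available for the leapfrog local time stepping schemes of~\cite{GMS1,GMS2}, but those are not AVIs. As far as we know, it has remained open whether, and under what step restriction, AVIs converge when space and time are refined together.

We answer this question for piecewise linear elements. The governing quantity is not the Courant number, but
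\begin{equation}\label{eq:lambda}
  \lambda\equiv\max_K\frac{\tau_K^2}{h_K^3}.
\end{equation}
With $h=\max_Kh_K$, and for smooth solutions:
\begin{enumerate}
\item the error in the energy norm is $O(h+\lambda)$ for small $\lambda$, for a class of nonlinear materials in up to three dimensions (Theorem~\ref{thm:nonlinear});
\item for linear materials and larger $\lambda$, the error is $O\bigl(e^{C\lambda}(h+\lambda)\bigr)$ in the energy norm and $O(e^{C\lambda}h)$ in $L^2$ (Theorem~\ref{thm:linear}); and
\item for a stretched bar at rest, on a nearly uniform mesh with the customary steps, these two errors are at least $c(e^{c\lambda}-1)$ and $ch(e^{c\lambda}-1)$ (Theorem~\ref{thm:resonance}).
\end{enumerate}
The upper bounds allow arbitrary elemental time sets, and the meshes need not be quasi-uniform. At a fixed Courant number $\lambda$ is of order $1/h$, so Item~3 rules out convergence. Stability would not be enough either: we give (Proposition~\ref{prp:speed}) a stable AVI whose limit solves the wrong equation. Klisi\'nski~\cite{Kl} has reported inconsistency errors in other subcycling algorithms.

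The obstacle is that neighboring elements deliver large, nearly opposite impulses at different times. We remove these by a change of momentum, as in the averaging of rapidly oscillating forces~\cite[\S30]{LL}, and then use the relative energy method~\cite{Da}. That alone requires $\tau_K=o(h_K^2)$. The exponent improves to $3/2$ because the quadrature is symmetric under reflection of each step. A time reflection also recovers a lost order in the local error analysis of synchronous integrators by Patrick and Cuell~\cite{PC}. Without the symmetry, the exponent $2$ is sharp (Theorem~\ref{thm:one-sided}).

Throughout, $(\cdot,\cdot)$ and $\|\cdot\|$ are the inner product and norm of $L^2(\Omega)$, and a prime is a time derivative.

\section{Preview: a bar with two element sizes}\label{sec:preview}

What goes wrong at a fixed Courant number can be seen in an example that is exactly solvable. The example also motivates the variables of Section~\ref{sec:convergence}.

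\subsection{The scheme}

Take the wave equation on $\RR/\mathbb Z$,
\[
  u_{tt}=u_{xx},\qquad u(0,x)=0,\qquad u_t(0,x)=\sin2\pi x,
\]
and a mesh whose elements alternately have lengths $\ell$ and $2\ell$. With linear elements and lumped masses, each node has mass $3\ell/2$, and the nodal displacements satisfy $q''=-(A_1+A_2)q$. Here $A_1$ comes from the long elements and $A_2$ from the short ones. Elements of the same kind are disjoint, so
\[
  A_1=\frac2{3\ell^2}Q_1,\qquad A_2=\frac4{3\ell^2}Q_2,
\]
where $Q_1,Q_2$ are orthogonal projections.

Give the short elements the step $\tau=\nu\ell$ and the long ones the step $2\tau$. In the AVI each element delivers an impulse, equal to its force times its step, at every multiple of its step. The nodes move freely in between. With $q^k=q(k\tau)$,
\begin{equation}\label{eq:eg-scheme}
  q^{k+1}-2q^k+q^{k-1}=
  \begin{cases}-\tau^2A_2q^k,&k\text{ odd},\\ -\tau^2(A_2+2A_1)q^k,&k\text{ even},\end{cases}
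\end{equation}
where $q^0=0$, $q^1=\tau v$, and $v$ is the vector of initial nodal velocities.

\subsection{Wave speed}

\begin{proposition}\label{prp:speed}
Fix $0<\nu\le\frac12$. As $\ell\to0$, uniformly in $x$ and on bounded time intervals,
\[
  q(t,x)=\frac{\sin2\pi c_\nu t}{2\pi c_\nu}\sin2\pi x+O(\ell),\qquad
  c_\nu^2\equiv\frac{9-3\nu^2}{9-4\nu^2}>1.
\]
So the AVI converges to a solution of $u_{tt}=c_\nu^2u_{xx}$.
\end{proposition}

\begin{proof}
Set $D\equiv1-\frac23\nu^2Q_2$ and $\phi\equiv(3-\nu^2)/(3-2\nu^2)$. For odd $k$, Equation~\eqref{eq:eg-scheme} is $q^{k+1}+q^{k-1}=2Dq^k$. Eliminating the odd levels gives, for even $k$,
\[
  q^{k+2}-2q^k+q^{k-2}=-(2\tau)^2Lq^k,\qquad L\equiv D(A_1+\phi A_2),\qquad q^2=2\tau Dv.
\]
$L$ is similar to $D^{1/2}A_1D^{1/2}+(1-\frac13\nu^2)A_2$. So the spectrum of $(2\tau)^2L$ lies in $[0,8\nu^2]\subseteq[0,2]$, within the stability interval of this leapfrog recursion.

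Replace $\sin2\pi x$ by $e^{2\pi ix}$. The solution then stays in the two dimensional space of nodal vectors with $q_{j+2}=e^{i\theta}q_j$, $\theta=6\pi\ell$. Taking as coordinates the values at the ends of a short element,
\[
  \frac{3\ell^2}2L=D\begin{pmatrix}\phi+\frac12&-\phi-\frac12e^{-i\theta}\\[2pt]-\phi-\frac12e^{i\theta}&\phi+\frac12\end{pmatrix}.
\]
This matrix has determinant $(1-\frac23\nu^2)\phi(1-\cos\theta)$. At $\theta=0$ it has the eigenvalue $0$ on $(1,1)$, and $(1-\frac23\nu^2)(2\phi+1)$ on $(1,-1)$. Hence the smaller eigenvalue of $L$ is
\[
  \frac2{3\ell^2}\,\frac{\phi\,\theta^2}{2(2\phi+1)}+O(\ell)
  =4\pi^2\frac{3\phi}{2\phi+1}+O(\ell)=4\pi^2c_\nu^2+O(\ell),
\]
with eigenvector $(1,1)+O(\ell)$. Up to a phase, $v$ and $Dv$ are also $(1,1)+O(\ell)$.

On an eigenvector with eigenvalue $\sigma$ the recursion gives $q^{2n}=q^2\sin(n\vartheta)/\sin\vartheta$, where $2-2\cos\vartheta=(2\tau)^2\sigma$. The smaller eigenvalue produces the stated limit. For the larger one $\sin\vartheta$ is bounded away from zero, and the contribution is $O(\ell^2)$. The odd levels follow from $q^k=\frac12D^{-1}(q^{k+1}+q^{k-1})$. Take imaginary parts.
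\end{proof}

\subsection{Analysis of the example: singularity and symmetry}

Scheme~\eqref{eq:eg-scheme} has the form $q''=-\sum_K\mu_K(t)A_Kq$, where $A_K$ is the contribution of the element $K$ and $\mu_K$ is a train of impulses with mean~$1$. Write $\mu_K=1+a_K'$, so that $a_K$ is a sawtooth of height $O(\tau)$. With
\[
  \mathcal A(t)\equiv\sum_Ka_K(t)A_K,\qquad p\equiv q'+\mathcal Aq,
\]
the impulses disappear:
\[
  q'=p-\mathcal Aq,\qquad p'=-(A_1+A_2)q+\mathcal Ap-\mathcal A^2q.
\]
In the energy norm, the terms linear in $\mathcal A$ have size $\tau/h^2$, and the quadratic term has size $\tau^2/h^3$.

The sawtooth is odd about the midpoint of each step, so it has a primitive of size $\tau^2$. An integration by parts in time therefore reduces the linear terms to size $\tau^2/h^3$ as well. The quadratic term cannot be removed in this way. Products of sawteeth have nonzero means, which alter the elastic modulus. If neighboring steps are nearly equal, the products also beat slowly enough to resonate with the mesh. These observations are made precise in Proposition~\ref{prp:energy} and Theorem~\ref{thm:resonance}.

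\section{Convergence}\label{sec:convergence}

Let $\Omega$ be a bounded Lipschitz polyhedral domain in $\RR^d$, or a flat torus of dimension $d$, with $d\le3$. Let $\kV$ be the space of functions in $H^1(\Omega;\RR^n)$ that vanish on a given, possibly empty, part $\Gamma$ of the boundary. The rest of the boundary is traction free. Set
\[
  \jF\equiv(1+|F|^2)^{1/2},\qquad W(F|\bar F)\equiv W(F)-W(\bar F)-DW(\bar F):(F-\bar F).
\]

\begin{definition}\label{def:admissible}
A stored energy $W\in C^3(\RR^{n\times d})$ and a motion $u\in C^3([0,T]\times\bar\Omega;\RR^n)$ are \emph{admissible} if there are $0<\varepsilon\le1$ and $C_W,c_G,C_G>0$ such that
\begin{enumerate}
\item $|D^2W(F)|\le C_W$ and $|D^3W(F)|\le C_W\jF^{-1-\varepsilon}$ for all $F$;
\item $u(t)\in\kV$, and $(u_{tt},\varphi)+(DW(\nabla u),\nabla\varphi)=0$ for all $\varphi\in\kV$; and
\item for all $t\in[0,T]$ and $\varphi\in\kV$,
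\[
  \int_\Omega W(\nabla u+\nabla\varphi\,|\,\nabla u)\,dx\ge c_G\|\nabla\varphi\|^2-C_G\|\varphi\|^2.
\]
\end{enumerate}
\end{definition}

\begin{remark}
Item~1 holds for a quadratic polynomial plus any compactly supported $C^3$ function, and allows terms of linear growth such as $\jF$. It excludes energies that become infinite under compression, about which we make no claim. Item~3 holds in linear elasticity by Korn's inequality, and it holds for uniformly convex $W$. For inequalities of this kind under strong quasiconvexity, see~\cite{KS}.\qed
\end{remark}

We use conforming simplicial meshes with $h\le1$, in which $\Gamma$ is a union of faces. They are shape regular with a constant $\varrho$: each $K$ contains a ball of radius $h_K/\varrho$, and the diameters of touching elements differ by at most a factor $\varrho$. We write $X\lesssim Y$ for $X\le CY$. Constants depend only on $\Omega$, $\varrho$, $T$ and the data of Definition~\ref{def:admissible}.

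Let $V_h\subset\kV$ be the continuous piecewise linear functions and $I_h$ the nodal interpolant. The lumped mass product is $(\varphi,\varphi_1)_h\equiv\int_\Omega I_h(\varphi\cdot\varphi_1)\,dx$. Its norm $\|\cdot\|_h$ is uniformly equivalent to $\|\cdot\|$ on $V_h$. For a matrix field $\sigma\in L^2$, define $\dv\sigma\in V_h$ by
\[
  (\dv\sigma,\varphi)_h=-(\sigma,\nabla\varphi),\qquad\varphi\in V_h.
\]
Let $\hbar$ be the function equal to $h_K$ on $K$. The mass matrix is diagonal, so $\dv\sigma$ on $K$ depends only on $\sigma$ on the elements touching $K$. Scaling gives, for each fixed $s\in\RR$,
\begin{equation}\label{eq:inverse}
  \|\hbar^{s+1}\nabla\varphi\|\lesssim\|\hbar^s\varphi\|,\qquad
  \|\hbar^{s+1}\dv\sigma\|\lesssim\|\hbar^s\sigma\|.
\end{equation}
On each element the lumped and exact products agree if one argument is constant. Together with the interpolation estimate, this gives
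\begin{equation}\label{eq:lumping}
  |(u_{tt},\varphi)-(I_hu_{tt},\varphi)_h|\lesssim h\|\varphi\|,\qquad\varphi\in V_h.
\end{equation}

\begin{definition}\label{def:avi}
Give each element $K$ a \emph{time set} $0=t_K^0<t_K^1<\cdots$, tending to infinity, whose longest step is $\tau_K$. Set
\[
  \mu_K\equiv\sum_{j\ge1}\tfrac12\bigl(t_K^{j+1}-t_K^{j-1}\bigr)\delta_{t_K^j},
\]
and, for $t_K^j\le t<t_K^{j+1}$,
\[
  a_K(t)\equiv\tfrac12\bigl(t_K^j+t_K^{j+1}\bigr)-t,\qquad
  b_K(t)\equiv\tfrac12\bigl(t-t_K^j\bigr)\bigl(t_K^{j+1}-t\bigr).
\]
Let $\mu,a,b$ equal $\mu_K,a_K,b_K$ on $K$, and fix $\chi\in\{0,1\}$. The \emph{AVI solution} is the continuous, piecewise affine curve $q\colon[0,T]\to V_h$ such that, with $S\equiv DW(\nabla q)$,
\[
  q''=\dv(\mu S),\qquad q(0)=I_hu(0),\qquad q'(0+)=I_hu_t(0)+\chi\dv(aS)(0).
\]
\end{definition}

\begin{remark}\label{rem:avi}
These are the Euler--Lagrange equations of the action with lumped kinetic energy, when the time integral of the stored energy of each element is replaced by the trapezoidal rule on its time set. They determine $q$ explicitly. The choice $\chi=1$ includes the initial half impulses, and $\chi=0$ omits them. If each element has a constant step, then $\chi=0$ is the algorithm of~\cite{LMOW1}. For its variable step form, see Section~\ref{sec:one-sided}.\qed
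\end{remark}

The function $b$ is continuous in time, because $a_K$ is odd about the midpoint of each step. With $\lambda$ as in~\eqref{eq:lambda},
\begin{equation}\label{eq:ab}
  \mu=1+a',\qquad a=b',\qquad b(0)=0,\qquad|a|\le\lambda^{1/2}\hbar^{3/2},\qquad0\le b\le\lambda\hbar^3.
\end{equation}

We now remove the impulses. Set
\[
  p\equiv q'-\dv(aS),\qquad F\equiv\nabla q,\qquad P\equiv\nabla p,\qquad Z\equiv\nabla\dv(aS),
\]
and $\sC\equiv D^2W(F)$. Since $S$ is Lipschitz in time, $(aS)'=(\mu-1)S+aS'$. Hence $p$ is Lipschitz, and almost everywhere
\begin{equation}\label{eq:desing}
  p'=\dv(S-aS'),\qquad F'=P+Z,\qquad S'=\sC(P+Z).
\end{equation}
The errors are
\[
  e\equiv q-u,\qquad\eta\equiv p-I_hu_t,\qquad\tilde S\equiv S-DW(\nabla u),
\]
and we measure them by
\[
  \kN\equiv\|\eta\|+\|\nabla e\|+\|e\|,\qquad M\equiv1+\kN.
\]
Then $\|\tilde S\|\lesssim\kN$ and $\|S\|\lesssim M$. By Items~1 and~3 of Definition~\ref{def:admissible}, the \emph{relative energy}
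\[
  E\equiv\tfrac12\|\eta\|_h^2+\int_\Omega W(\nabla q\,|\,\nabla u)\,dx+(C_G+1)\|e\|^2
\]
satisfies $\kN^2\lesssim E\lesssim\kN^2$.

\begin{lemma}\label{lem:identity}
For almost all $t$,
\begin{equation}\label{eq:identity}
  E'=(\nabla\eta,aS')+(\tilde S,Z)+R_0,\qquad|R_0|\lesssim\kN\bigl(\kN+h+\|\dv(aS)\|\bigr).
\end{equation}
Moreover, $\|q'-u_t\|\lesssim\kN+h+\|\dv(aS)\|$.
\end{lemma}

\begin{proof}
The last assertion follows from $e'=\eta+(I_hu_t-u_t)+\dv(aS)$, and it shows that $\frac d{dt}\|e\|^2$ can be put into $R_0$. By~\eqref{eq:desing} and Item~2 of Definition~\ref{def:admissible} with $\varphi=\eta$,
\[
  \frac d{dt}\tfrac12\|\eta\|_h^2=-(\tilde S,\nabla\eta)+(aS',\nabla\eta)+(u_{tt},\eta)-(I_hu_{tt},\eta)_h.
\]
Since $F'=\nabla\eta+\nabla I_hu_t+Z$,
\begin{align*}
  \frac d{dt}\int_\Omega W(\nabla q\,|\,\nabla u)\,dx
  &=(\tilde S,F')-\bigl(D^2W(\nabla u)\nabla e,\nabla u_t\bigr)\\
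  &=(\tilde S,\nabla\eta)+(\tilde S,Z)+\bigl(\tilde S,\nabla(I_hu_t-u_t)\bigr)\\
  &\qquad+\bigl(\tilde S-D^2W(\nabla u)\nabla e,\nabla u_t\bigr).
\end{align*}
The last two terms are $O(h\kN)$ and $O(\kN^2)$. Add the two identities and use~\eqref{eq:lumping}.
\end{proof}

For the rest of this section, assume $\lambda h\le1$ and set $\delta\equiv h+\lambda$. Note that $(\lambda h)^{1/2}\le\min(1,\delta)$.

\begin{lemma}\label{lem:bounds}
$\kN(0)\lesssim\delta$, and for almost all $t$,
\begin{gather}
  \|\dv(aS)\|+\|\hbar Z\|\lesssim(\lambda h)^{1/2}M,\qquad\|\hbar^{-1}aZ\|\lesssim\lambda M,\label{eq:b1}\\
  \|\hbar P\|+\|\hbar S'\|+\|\hbar\tilde S'\|\lesssim\kN+\min(1,\delta),\label{eq:b2}\\
  \|\hbar^2P'\|+\|\hbar^2\nabla\eta'\|\lesssim M.\label{eq:b3}
\end{gather}
\end{lemma}

\begin{proof}
The bounds~\eqref{eq:b1} follow from~\eqref{eq:inverse} and~\eqref{eq:ab}; for the second,
\[
  \|\hbar^{-1}aZ\|\le\lambda^{1/2}\|\hbar^{1/2}Z\|\lesssim\lambda^{1/2}\|\hbar^{-3/2}aS\|\le\lambda\|S\|.
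\]
The functions $\nabla I_hu_t$, $\nabla I_hu_{tt}$ and $\tilde S'-S'$ are uniformly bounded. So $\|\hbar P\|\lesssim\kN+h$, and~\eqref{eq:b2} follows from $S'=\sC(P+Z)$ and~\eqref{eq:b1}. Next,
\[
  \|\hbar^2P'\|\lesssim\|\hbar p'\|\lesssim\|S\|+(\lambda h)^{1/2}\|\hbar S'\|\lesssim M,
\]
which gives~\eqref{eq:b3}. Finally, $\|e(0)\|_{H^1}\lesssim h$, $\|S(0)\|\lesssim1$ and $\eta(0)=(\chi-1)\dv(aS)(0)$.
\end{proof}

The first two terms of~\eqref{eq:identity} are linear in the sawtooth. The next result uses $a=b'$ to move them into a small correction of the energy.

\begin{proposition}\label{prp:energy}
Let $J\equiv(\nabla\eta,b\sC P)+\bigl(\tilde S,\nabla\dv(bS)\bigr)$. Then
\begin{gather*}
  |J|\lesssim(\lambda h)^{1/2}(\kN^2+\delta^2),\\
  (E-J)'\le C(1+\lambda)(\kN^2+\delta^2)+|(\nabla\eta,b\sC'P)|.
\end{gather*}
\end{proposition}

\begin{proof}
By~\eqref{eq:inverse} and~\eqref{eq:ab},
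\begin{equation}\label{eq:b4}
  \|\hbar^{-1}\nabla\dv(bS)\|\lesssim\lambda M,\qquad\|\nabla\dv(bS')\|\lesssim\lambda\|\hbar S'\|\lesssim\lambda M.
\end{equation}
With $\|\hbar\nabla\eta\|\lesssim\kN$ and~\eqref{eq:b2}, this gives $|J|\lesssim\lambda h\,\kN M$. The first assertion follows because $\lambda h\le(\lambda h)^{1/2}\min(1,\delta)$.

Using $a=b'$ and $S'=\sC(P+Z)$,
\begin{align*}
  (\nabla\eta,aS')+(\tilde S,Z)-J'
  &=(\nabla\eta,a\sC Z)-(\nabla\eta',b\sC P)-(\nabla\eta,b\sC P')\\
  &\qquad-\bigl(\tilde S',\nabla\dv(bS)\bigr)-\bigl(\tilde S,\nabla\dv(bS')\bigr)\\
  &\qquad-(\nabla\eta,b\sC'P).
\end{align*}
Up to constants, the first five terms on the right are bounded respectively by
\begin{gather*}
  \|\hbar\nabla\eta\|\|\hbar^{-1}aZ\|,\qquad
  \lambda\|\hbar^2\nabla\eta'\|\|\hbar P\|,\qquad
  \lambda\|\hbar\nabla\eta\|\|\hbar^2P'\|,\\
  \lambda M\|\hbar\tilde S'\|,\qquad\lambda M\|\tilde S\|.
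\end{gather*}
By Lemma~\ref{lem:bounds} each of these is at most a constant times
\[
  \lambda(1+\kN)(\kN+\delta)\lesssim(1+\lambda)(\kN^2+\delta^2),
\]
where we used $\lambda\le\delta$. Also $|R_0|\lesssim\kN(\kN+\delta)$, by~\eqref{eq:b1}.
\end{proof}

The remaining term vanishes for linear materials. In general it is cubic in the strain rate, for which we have no useful pointwise bound. It is controlled instead by a virial identity: an element whose strain changes rapidly soon leaves the region where $D^3W$ is appreciable.

\begin{lemma}\label{lem:virial}
Suppose $\lambda\le1$. There is a Lipschitz function $J_1(t)$, with $|J_1|\lesssim\lambda h(\kN^2+\delta^2)$, such that at almost all times when $\kN\le1$,
\[
  |(\nabla\eta,b\sC'P)|\le J_1'+C(\kN^2+\delta^2).
\]
\end{lemma}

\begin{proof}
Set $g\equiv\jF^{-1-\varepsilon}\le1$. Since $|\sC'|\lesssim g(|P|+|Z|)$ and $|\nabla\eta|\lesssim|P|+1$,
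\begin{equation}\label{eq:cubic}
  |(\nabla\eta,b\sC'P)|\lesssim\lambda\int_\Omega\hbar^3\bigl(g|P|^3+|Z|^3+1\bigr)\,dx.
\end{equation}
The last summand contributes $O(\lambda h^3)=O(\delta^2)$.

For the second summand, $|Z|\lesssim\lambda^{1/2}h_K^{-1/2}\max|S|$ on $K$, the maximum being over the elements touching $K$. Also $S$ is constant on each element, where $|S|\lesssim1+|K|^{-1/2}\|\tilde S\|_{L^2(K)}$. Since $d\le3$, we have $h_K^3\lesssim|K|$, and therefore
\begin{equation}\label{eq:Z3}
\begin{split}
  \lambda\int_\Omega\hbar^3|Z|^3\,dx
  &\lesssim\lambda^{5/2}\sum_Kh_K^{3/2}\bigl(|K|+|K|^{-1/2}\|\tilde S\|_{L^2(K)}^3\bigr)\\
  &\lesssim\lambda^{5/2}(h^{3/2}+\kN^3)\lesssim\delta^2+\kN^2.
\end{split}
\end{equation}

For the first summand, let $\psi(F)\equiv(2-\jF^{-\varepsilon})F/\jF$, so that $|\psi|\le2$. With $Q\equiv F\otimes F/\jF^2$, which satisfies $0\le Q\le1$,
\[
  D\psi=(2-\jF^{-\varepsilon})\jF^{-1}(1-Q)+\varepsilon gQ.
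\]
Thus $D\psi$ is symmetric, and $\varepsilon g\le D\psi\le2\jF^{-1}\le2g^{1/3}$. By the Cauchy--Schwarz inequality for $D\psi$, and then Young's inequality,
\begin{align*}
  \bigl(|P|\,P:\psi(F)\bigr)'
  &\ge|P|\,P:D\psi\,(P+Z)-4|P||P'|\\
  &\ge\tfrac\varepsilon2g|P|^3-g^{1/3}|P||Z|^2-4|P||P'|\\
  &\ge\tfrac\varepsilon4g|P|^3-C|Z|^3-4|P||P'|.
\end{align*}
Multiply by $\lambda\hbar^3$ and integrate over $\Omega$. The middle term is covered by~\eqref{eq:Z3}, and the last by
\[
  \lambda\|\hbar P\|\|\hbar^2P'\|\lesssim\lambda(\kN+\delta)\lesssim\kN^2+\delta^2.
\]
In view of~\eqref{eq:cubic}, we can take for $J_1$ a large constant times
\[
  \lambda\int_\Omega\hbar^3|P|\,P:\psi(F)\,dx.
\]
This is $O(\lambda h\|\hbar P\|^2)$, so~\eqref{eq:b2} gives the bound on $J_1$.
\end{proof}

We can now prove convergence. Below, $q'$ means the right derivative, and
\[
  \operatorname{err}\equiv\sup_{0\le t<T}\bigl(\|q-u\|_{H^1}+\|q'-u_t\|\bigr).
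\]

\begin{theorem}\label{thm:nonlinear}
Let $W$ and $u$ be admissible. There are $c,C>0$ such that, for all shape regular meshes and all time sets with $h+\lambda\le c$,
\[
  \operatorname{err}\le C(h+\lambda).
\]
\end{theorem}

\begin{proof}
If $c$ is small, then $\tilde E\equiv E+\delta^2-J-J_1$ lies between two positive constant multiples of $\kN^2+\delta^2$. As long as $\kN\le1$, Proposition~\ref{prp:energy} and Lemma~\ref{lem:virial} give $\tilde E'\le C\tilde E$. Since $\kN(0)\lesssim\delta$, Gronwall's inequality gives $\kN\le C\delta$ for as long as $\kN\le1$. But $\kN$ is continuous, so if $Cc<1$ this holds on all of $[0,T]$. The velocity error is bounded by Lemma~\ref{lem:identity} and~\eqref{eq:b1}.
\end{proof}

For linear materials $\lambda$ need not be small, and the displacement can converge when the strain does not.

\begin{theorem}\label{thm:linear}
Let $W$ and $u$ be admissible, with $W$ a polynomial of degree two. There are $c,C>0$ such that, if $\lambda h\le c$, then
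\[
  \operatorname{err}\le Ce^{C\lambda}(h+\lambda),\qquad
  \sup_{0\le t\le T}\|q-u\|\le Ce^{C\lambda}h.
\]
\end{theorem}

\begin{proof}
Now $\sC$ is constant. Proposition~\ref{prp:energy} and Gronwall's inequality, applied to $E+\delta^2-J$, give $\kN\lesssim e^{C\lambda}\delta$. The first estimate follows as before. In particular $h+\lambda hM\lesssim\rho$, where $\rho\equiv e^{C\lambda}h$ with a larger $C$.

For the second estimate, set
\[
  r\equiv q-\dv(bS)-I_hu,\qquad w(t)\equiv\int_0^tr.
\]
Then $r(0)=0$ and $r'=\eta-\dv(bS')$. Also $e-r=\dv(bS)+I_hu-u$, so $\|e-r\|_{H^1}\lesssim\rho$ by~\eqref{eq:inverse} and~\eqref{eq:ab}. From~\eqref{eq:desing},
\[
  \eta'=\dv(\sC\nabla e-aS')+f_1,\qquad f_1\equiv\dv DW(\nabla u)-I_hu_{tt},
\]
and $\|f_1\|\lesssim h$ by~\eqref{eq:lumping}. Moreover,
\[
  \sC\nabla e-aS'=\sC\nabla r+g_1-(b\sC P)',\qquad
  g_1\equiv\sC\nabla(e-r)+b\sC P'-a\sC Z,
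\]
and $\|g_1\|\lesssim\rho$ by Lemma~\ref{lem:bounds}. Integrating in time,
\[
  w''=\dv(\sC\nabla w+G)+f,
\]
where
\[
  G\equiv(\chi-1)(aS)(0)+\int_0^tg_1,\qquad f\equiv\int_0^tf_1-\dv(b\sC P+bS').
\]
By~\eqref{eq:inverse}, \eqref{eq:ab} and~\eqref{eq:b2}, $\|G\|+\|G'\|+\|f\|\lesssim\rho$.

For $C$ large, Item~3 of Definition~\ref{def:admissible} shows that
\[
  \tfrac12\|w'\|_h^2+\tfrac12(\sC\nabla w,\nabla w)+(G,\nabla w)+(C_G+1)\|w\|^2+C\rho^2
\]
is comparable to $\|w'\|^2+\|w\|_{H^1}^2+\rho^2$. Its derivative is
\[
  (f,w')_h+(G',\nabla w)+2(C_G+1)(w,w').
\]
Since $w(0)=w'(0)=0$, Gronwall's inequality gives $\|r\|=\|w'\|\lesssim\rho$, and hence $\|e\|\lesssim\rho$.
\end{proof}

\section{Resonance}\label{sec:resonance}

The step restrictions of Section~\ref{sec:convergence} cannot be relaxed, even for a body at rest, with constant steps chosen by the customary rule. Take
\begin{equation}\label{eq:bar}
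  \Omega=(0,1),\qquad\Gamma=\{0,1\},\qquad W(F)=\tfrac12(1+F)^2,\qquad u=0.
\end{equation}
This is a clamped bar under uniform tension. It is admissible, and the AVI solution is its own error.

\begin{theorem}\label{thm:resonance}
Given $T>0$, there are $\nu_0,N_0,c>0$ such that, for each $0<\nu\le\nu_0$, there is $\kappa=1+O(\nu)$ in $(1,2)$ with the following property. Divide $\Omega$ into $N\ge N_0$ equal cells, each made of three elements of lengths $\ell,\kappa\ell,\ell$, and give each element the constant step $\nu h_K$. Then $\lambda=\nu^2/\ell$, and for either value of $\chi$ the AVI solution of~\eqref{eq:bar} satisfies
\[
  \max_{0\le t\le T}\|q_x\|\ge c\,(e^{c\lambda}-1),\qquad
  \max_{0\le t\le T}\|q\|\ge c\,h\,(e^{c\lambda}-1).
\]
\end{theorem}

\begin{proof}
Index the middle elements by $1$ and the outer ones by $2$. By symmetry, the four nodes of each cell have displacements $0,-\ell y,\ell y,0$. The strains are then $-y,\,2y/\kappa,\,-y$, so
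\begin{equation}\label{eq:norms}
  \|q_x\|\ge|y|/\sqrt2,\qquad\|q\|=\ell|y|/\sqrt3.
\end{equation}
Use the time $s=t/\ell$, in which the steps are $\kappa\nu$ and $\nu$, and form $\mu_i,a_i$ in this time. The equation of motion of the third node is
\[
  \tfrac12(1+\kappa)y''=\mu_2(1-y)-\mu_1(1+2y/\kappa).
\]
Set $k_2\equiv2/(1+\kappa)$, $k_1\equiv2k_2/\kappa$, and
\[
  \omega^2\equiv k_1+k_2,\qquad A\equiv k_1a_1+k_2a_2,\qquad\alpha\equiv k_2(a_2-a_1).
\]
Then $y''+(\omega^2+A')y=\alpha'$. With $p\equiv y'+Ay-\alpha$, this is
\begin{equation}\label{eq:osc}
  y'=p-Ay+\alpha,\qquad p'=-\omega^2y+Ap-A^2y+A\alpha.
\end{equation}

We first choose $\kappa$. Write $\kappa=\Pi/(\Pi-\nu)$ with $3\le\Pi\le4$. Then
\[
  \frac1\nu-\frac1{\kappa\nu}=\frac1\Pi,
\]
so $\Pi$ is the period of the beat between the two steps. Also $\kappa=1+O(\nu)$, $k_1=2+O(\nu)$ and $k_2=1+O(\nu)$. Let
\[
  \varpi\equiv\bigl(\omega^2+\tfrac5{12}\nu^2\bigr)^{1/2}=\sqrt3+O(\nu).
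\]
Since $3\sqrt3<2\pi<4\sqrt3$, for small $\nu$ the intermediate value theorem gives a $\Pi$ with $\varpi\Pi=2\pi$. Fix this choice. It does not depend on $N$, and neither do the constants in the $O$ symbols below.

Next we remove the terms of~\eqref{eq:osc} that are linear in the sawteeth. Each $a_i$ has a periodic primitive of mean zero and size $O(\nu^2)$. Let $B$ and $\beta$ be the primitives of $A$ and $\alpha$ formed from these, and set
\[
  Y_1\equiv e^By-\beta,\qquad Y_2\equiv e^{-B}p,\qquad z\equiv Y_1+iY_2/\varpi.
\]
Then
\begin{align*}
  Y_1'&=e^{2B}Y_2+(e^B-1)\alpha,\\
  Y_2'&=-e^{-2B}(\omega^2+A^2)(Y_1+\beta)+e^{-B}A\alpha.
\end{align*}
So $\zeta\equiv e^{i\varpi s}z$ satisfies
\begin{equation}\label{eq:zeta}
  \zeta'=e^{i\varpi s}\Bigl(2BY_2+\frac i\varpi(f_2-f_1Y_1)\Bigr)+O(\nu^3)(1+|\zeta|),
\end{equation}
where
\[
  f_1\equiv A^2-\tfrac5{12}\nu^2-2\omega^2B,\qquad f_2\equiv A\alpha-\omega^2\beta.
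\]
We have $\alpha(0)=k_2(1-\kappa)\nu/2=O(\nu^2)$, so $\zeta(0)=O(\nu^2)$ for either value of $\chi$. Put $\zeta_n\equiv\zeta(n\Pi)$. The functions $B,f_1,f_2$ are $O(\nu^2)$, and hence
\begin{equation}\label{eq:frozen}
  z(s)=e^{-i\varpi s}\zeta_n+O(\nu^2)(1+|\zeta_n|),\qquad n\Pi\le s\le(n+1)\Pi.
\end{equation}

Now we average over one beat. Write $f\approx\bar f$ if
\[
  \int_{n\Pi}^{(n+1)\Pi}(f-\bar f)\varphi\,ds=O(\nu^3)\|\varphi\|_{C^1}
\]
uniformly in $n$ and $\varphi$. Let $\sigma$ be the $1$-periodic function equal to $\frac12-x$ on $[0,1)$. Then
\[
  a_2=\nu\sigma(s/\nu),\qquad a_1=\kappa\nu\,\sigma(s/\nu-s/\Pi).
\]
Split the interval into steps; the incomplete steps at its ends contribute $O(\nu^3)$. On each step $\varphi$ and $s/\Pi$ vary by $O(\nu)$. Since $\sigma$ has bounded variation, a translation by $O(\nu)$ changes it by $O(\nu)$ in $L^1(0,1)$. Consequently
\[
  B\approx0,\qquad\beta\approx0,\qquad a_i^2\approx\tfrac1{12}\nu^2,\qquad a_1a_2\approx\nu^2R(s/\Pi),
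\]
where $R$ is the Lipschitz function
\[
  R(\theta)\equiv\int_0^1\sigma(x)\sigma(x-\theta)\,dx=\sum_{k\ne0}\frac{e^{2\pi ik\theta}}{4\pi^2k^2}.
\]
Up to $O(\nu^3)$ we have $A^2=(2a_1+a_2)^2$ and $A\alpha=a_1a_2+a_2^2-2a_1^2$. Therefore
\[
  f_1\approx4\nu^2R(s/\Pi),\qquad f_2\approx\nu^2\bigl(R(s/\Pi)-\tfrac1{12}\bigr).
\]
Insert~\eqref{eq:frozen} into~\eqref{eq:zeta}, and integrate using $\varpi\Pi=2\pi$. Up to an error $O(\nu^3)(1+|\zeta_n|)$, the increment $\zeta_{n+1}-\zeta_n$ is
\[
  \frac{i\nu^2\Pi}\varpi\int_0^1\Bigl(e^{2\pi i\theta}\bigl(R-\tfrac1{12}\bigr)-2R\,\bigl(\zeta_n+e^{4\pi i\theta}\bar\zeta_n\bigr)\Bigr)\,d\theta
  =\frac{i\nu^2\Pi}{8\pi^2\varpi}(2-\bar\zeta_n).
\]
Since $\Pi/\varpi=2\pi/3+O(\nu)$,
\begin{equation}\label{eq:map}
  \zeta_{n+1}=\zeta_n+i\gamma(2-\bar\zeta_n)+O(\nu^3)(1+|\zeta_n|),\qquad\gamma\equiv\frac{\nu^2}{12\pi}.
\end{equation}

Without the error term, this map has a saddle at $\zeta=2$. In the coordinates $U_n^\pm\equiv2-\operatorname{Re}\zeta_n\pm\operatorname{Im}\zeta_n$,
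\[
  U_{n+1}^\pm=(1\pm\gamma)U_n^\pm+O(\nu^3)\bigl(1+|U_n^+|+|U_n^-|\bigr),\qquad U_0^\pm=2+O(\nu^2).
\]
Suppose $U_n^+\ge1$ and $|U_n^-|\le2U_n^+$, as is the case for $n=0$. For small $\nu$ the error terms are then at most $\frac12\gamma U_n^+$. So $U_{n+1}^+\ge(1+\frac12\gamma)U_n^+$, and both inequalities persist. By induction,
\[
  \sqrt2\,|\zeta_n|\ge U_n^+-2\ge(1+\tfrac12\gamma)^n-1-C\nu^2.
\]

Take $n=\lfloor T/(\ell\Pi)\rfloor-1$, which is at least $T/(8\ell)$ if $N_0$ is large. Then $(1+\frac12\gamma)^n\ge e^{c_1\lambda}$, where $c_1\equiv T/(384\pi)$. At some $s\in[n\Pi,(n+1)\Pi]$ we have $e^{-i\varpi s}\zeta_n=|\zeta_n|$. There, by~\eqref{eq:frozen} and $y=e^{-B}(Y_1+\beta)$,
\[
  y\ge\tfrac12|\zeta_n|-C\nu^2\ge\tfrac13(e^{c_1\lambda}-1)-C'\nu^2.
\]
Finally $\nu^2=\lambda\ell\le\ell(e^{c_1\lambda}-1)/c_1$, so the last term is absorbed when $N_0$ is large. The theorem follows from~\eqref{eq:norms}.
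\end{proof}

\begin{remark}\label{rem:thresholds}
In Theorem~\ref{thm:resonance} the parameters $\nu$ and $N$ are independent, and $3N\nu^2\le\lambda\le4N\nu^2$. Together with Theorems~\ref{thm:nonlinear} and~\ref{thm:linear}, this locates the thresholds as $h\to0$:
\begin{enumerate}
\item Convergence in the energy norm holds if $\lambda\to0$. It can fail with $\lambda$ bounded by any given positive constant.
\item For linear materials, convergence in $L^2$ holds if $\lambda\le c\log(1/h)$. The displacement can be unbounded if $\lambda\ge C\log(1/h)$.
\item At every sufficiently small fixed Courant number, the displacement can grow like $he^{c\nu^2/h}$ within a fixed time.
\end{enumerate}
The constants are small. To leading order in $\nu$, the growth rate in~\eqref{eq:map} is $\sqrt3\,\lambda/(24\pi^2)$ per unit time, and the relative error of the wave speed in Proposition~\ref{prp:speed} is $\nu^2/18$. This is consistent with the observation in~\cite{FDL} that resonances are rarely met in computations of solids.\qed
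\end{remark}

\section{One-sided quadrature}\label{sec:one-sided}

In~\cite{LMOW1} the stored energy of an element is evaluated at the end of each of its steps. This \emph{one-sided AVI} is obtained from Definition~\ref{def:avi} by taking
\[
  \mu_K\equiv\sum_{j\ge1}\bigl(t_K^j-t_K^{j-1}\bigr)\delta_{t_K^j},\qquad
  a_K(t)\equiv t_K^j-t\quad(t_K^j\le t<t_K^{j+1}),
\]
and $q'(0+)=I_hu_t(0)$. If each element has a constant step, the impulses are the same as before, and all of the preceding results apply with $\chi=0$. If the steps vary in time, then $\mu=1+a'$ still holds, but the reflection symmetry is lost, and with it the primitive $b$. The role of $\lambda$ passes to
\[
  \Lambda\equiv\max_K\frac{\tau_K}{h_K^2}.
\]

\begin{theorem}\label{thm:one-sided}
For the one-sided AVI:
\begin{enumerate}
\item If $W$ and $u$ are admissible and $\Lambda\le1$, then $\operatorname{err}\le C(h+\Lambda)$ for arbitrary time sets.
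\item Consider the bar~\eqref{eq:bar}, with a uniform mesh of $3N$ elements, and let $\nu=\pi/(\sqrt3\,m)$. For all sufficiently large integers $m$ and $N$, there are time sets with steps $\nu h$ and $\nu h/2$ such that
\[
  \max_{0\le t\le T}\|q_x\|\ge c\min(1,\Lambda),
\]
where $c>0$ depends only on $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Equations~\eqref{eq:desing} and Lemma~\ref{lem:identity} used only $\mu=1+a'$. Now $|a|\le\Lambda\hbar^2$, so~\eqref{eq:inverse} gives
\[
  \|\dv(aS)\|+\|Z\|\lesssim\Lambda M,\qquad\|\hbar S'\|\lesssim M,\qquad
  |(\nabla\eta,aS')|\lesssim\Lambda\kN M.
\]
Hence $E'\lesssim\kN(\kN+h+\Lambda)$. Since $\kN(0)\lesssim h$, Item~1 follows from Gronwall's inequality and the last assertion of Lemma~\ref{lem:identity}.

For Item~2, use the reduction in the proof of Theorem~\ref{thm:resonance}, with $\kappa=1$ and $\ell=h$. Equations~\eqref{eq:norms} and~\eqref{eq:osc} hold with
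\[
  \omega^2=3,\qquad A=2a_1+a_2,\qquad\alpha=a_2-a_1,\qquad y(0)=p(0)=0.
\]
Let $\Pi\equiv2\pi/\sqrt3=2m\nu$. In the time $s$, give the outer elements the step $\nu$. Give the middle elements the step $\nu$ in the first half of each period $\Pi$, and $\nu/2$ in the second half. Then $\Lambda=\nu/h$. The mean of $\alpha$ over an outer step is $0$ in the first half of a period, and $-\nu/4$ in the second.

The function $\zeta\equiv e^{i\sqrt3s}(y+ip/\sqrt3)$ satisfies $\zeta'=e^{i\sqrt3s}\alpha+O(\nu|\zeta|+\nu^2)$. So, with $\zeta_n\equiv\zeta(n\Pi)$,
\begin{align*}
  \zeta_{n+1}-\zeta_n&=-\frac\nu4\int_{\Pi/2}^\Pi e^{i\sqrt3s}\,ds+O(\nu|\zeta_n|+\nu^2)\\
  &=\frac{i\nu}{2\sqrt3}+O(\nu|\zeta_n|+\nu^2).
\end{align*}
Thus there is $c_0>0$ such that, for small $\nu$, the imaginary part of $\zeta_n$ increases by at least $\nu/4$ whenever $|\zeta_n|\le c_0$. For large $N$, the interval $0\le t\le T$ contains more than $T/(8h)+2$ periods. So one of them starts with $|\zeta_n|\ge\min(c_0,T\Lambda/32)$, and at some time in that period $y\ge\frac12|\zeta_n|-C\nu$. Since $\nu=\Lambda h$, the last term is absorbed when $\nu$ and $h$ are small, and~\eqref{eq:norms} gives Item~2.
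\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
J.~J. Biesiadecki and R.~D. Skeel.
Dangers of multiple time step methods.
\emph{J. Comput. Phys.}, 109:318--328, 1993.

\bibitem{Da}
C.~M. Dafermos.
The second law of thermodynamics and stability.
\emph{Arch. Rational Mech. Anal.}, 70:167--179, 1979.

\bibitem{FM1}
M.~Focardi and P.~M. Mariano.
Convergence of asynchronous variational integrators in linear elastodynamics.
\emph{Internat. J. Numer. Methods Engrg.}, 75:755--769, 2008.

\bibitem{FM2}
M.~Focardi and P.~M. Mariano.
Discrete dynamics of complex bodies with substructural dissipation: variational integrators and convergence.
arXiv:0803.1653, 2008.

\bibitem{FDL}
W.~Fong, E.~Darve, and A.~Lew.
Stability of asynchronous variational integrators.
\emph{J. Comput. Phys.}, 227:8367--8394, 2008.

\bibitem{GMS1}
M.~J. Grote, M.~Mehlin, and S.~Sauter.
Convergence analysis of energy conserving explicit local time-stepping methods for the wave equation.
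\emph{SIAM J. Numer. Anal.}, 56:994--1021, 2018.

\bibitem{GMS2}
M.~J. Grote, S.~Michel, and S.~Sauter.
Stabilized leapfrog based local time-stepping method for the wave equation.
\emph{Math. Comp.}, 90:2603--2643, 2021.

\bibitem{HVSTG}
D.~Harmon, E.~Vouga, B.~Smith, R.~Tamstorf, and E.~Grinspun.
Asynchronous contact mechanics.
\emph{ACM Trans. Graph.}, 28(3), 2009.

\bibitem{Kl}
M.~Klisi\'nski.
Inconsistency errors of constant velocity multi-time step integration algorithms.
\emph{Comput. Assist. Mech. Eng. Sci.}, 8, 2001.

\bibitem{KS}
K.~Koumatos and S.~Spirito.
Quasiconvex elastodynamics: weak-strong uniqueness for measure-valued solutions.
\emph{Comm. Pure Appl. Math.}, 72:1288--1320, 2019.

\bibitem{LL}
L.~D. Landau and E.~M. Lifshitz.
\emph{Mechanics}.
Pergamon, third edition, 1976.

\bibitem{LMOW1}
A.~Lew, J.~E. Marsden, M.~Ortiz, and M.~West.
Asynchronous variational integrators.
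\emph{Arch. Ration. Mech. Anal.}, 167:85--146, 2003.

\bibitem{LMOW2}
A.~Lew, J.~E. Marsden, M.~Ortiz, and M.~West.
Variational time integrators.
\emph{Internat. J. Numer. Methods Engrg.}, 60:153--212, 2004.

\bibitem{PC}
G.~W. Patrick and C.~Cuell.
Error analysis of variational integrators of unconstrained Lagrangian systems.
\emph{Numer. Math.}, 113:243--264, 2009.

\bibitem{PCPWOL}
P.~Prateek, G.~Capobianco, K.~Partmann, K.~Weinberg, M.~Ortiz, and S.~Leyendecker.
A variational framework for bond-based peridynamics with spatially varying horizons and its asynchronous time integration.
arXiv:2608.23121, 2026.

\bibitem{Skeel}
R.~D. Skeel.
Variable step size destabilizes the St\"ormer/leapfrog/Verlet method.
\emph{BIT}, 33:172--175, 1993.

\bibitem{STDM}
A.~Stern, Y.~Tong, M.~Desbrun, and J.~E. Marsden.
Variational integrators for Maxwell's equations with sources.
arXiv:0803.2070, 2008.

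\end{thebibliography}

\end{document}
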